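\documentclass{amsart}
\usepackage{amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\et}{\mathfrak{t}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\trace}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral approximation by one eigenvalue count]
{Approximating the spectral density of Harper operators by one
eigenvalue count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mathai, Schick and Yates that, on
a graph with a free cofinite action of an amenable group, the spectral
density function of the discrete magnetic Laplacian equals its integrated
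density of states at every point. A single inequality, proved by
computing a trace in two bases, replaces both the weak approximation
theorem and the approximation of the jumps. The proof covers all
self-adjoint weakly equivariant operators of bounded propagation, allows
arbitrary boundary conditions, and gives an explicit error bound.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSY} Mathai, Schick and Yates settled a conjecture from
\cite{MY} about the discrete magnetic Laplacian (DML) of Sunada
\cite{Sun}. They showed that, over an amenable group, the normalized
eigenvalue counting functions of its finite restrictions converge at every
point to the spectral density function. Their proof has three parts. The
weak approximation theorem of \cite{MY}, which rests on polynomial
approximation, handles the points of continuity. A dimension count
following Elek \cite{El} shows that the jumps converge. A third argument
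joins these two facts. Lenz and Veseli\'c \cite{LV} obtained uniform
convergence in a much wider setting, with compact versions of the same
three parts; theirs is the simplest proof we know of. Another route to
uniform convergence goes through tilings and Banach space valued ergodic
theorems, cf.\ \cite{LSV}, \cite{PS}.

The point of this note is that the dimension count can be carried out for
an interval as easily as for a point, and that it then proves the whole
theorem. No moments, polynomial approximation, weak convergence or tilings
are needed. We use only the spectral theorem and finite-dimensional linear
algebra.

The count is Theorem \ref{t:count}. For an interval reduced to a point it
is the known argument of \cite{El}, \cite{MSY} and \cite{LV}, which has
relatives in \cite{DS} and \cite{Eck}. The device that admits intervals of
positive length is also borrowed. It is a Hilbert--Schmidt version of the
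degree one case of an estimate of Beckermann and Townsend
\cite[Section 2]{BT} for Sylvester equations with right-hand side of small
rank, with the spectra separated as in the $\sin\theta$ theorem of Davis
and Kahan \cite{DK}. We have not seen it used for the present problem. No
result of these papers is assumed below.

Throughout, $X$ is a graph on which a discrete amenable group $\Gamma$ acts
freely with finitely many orbits of vertices and edges, and $\calF$ is a
set of representatives of the vertex orbits. Let $\{\Lambda_m\}$ be a
\emph{regular exhaustion} of $\Gamma$. All we need is that these are
nonempty finite sets with the F\o{}lner property: for each finite
$K\subset\Gamma$, the proportion of $\gamma\in\Lambda_m$ with
$\gamma K\not\subset\Lambda_m$ tends to zero. Let $X_m$ be the subgraph
spanned by $\Lambda_m\calF$, and let $\partial_r X_m$ be the set of its
vertices within distance $r$ of a vertex outside $X_m$. The
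$r$-neighborhood of $\calF$ lies in $K\calF$ for some finite $K$, and a
translate $\gamma\calF\subset X_m$ can meet $\partial_r X_m$ only if
$\gamma K\not\subset\Lambda_m$. Hence, for fixed $r$,
\begin{equation}
  \label{e:folner}
  \epsilon_m:=\frac{\#\partial_r X_m}{\#\Lambda_m}\longrightarrow 0
  \qquad (m\to\infty).
\end{equation}

The following is Theorem 1.1 of \cite{MSY}, with an error bound added. Its
terms are recalled in Section \ref{s:operators} and it is proved in
Section \ref{s:proof}.

\begin{theorem}[Strong spectral approximation theorem]
  \label{t:main}
  Let $A$ be a self-adjoint weakly $\Gamma$-equivariant operator on
  $l^2(X)$ with propagation bounded by $r$. Let $F$ be its spectral
  density function and $\mu$ the measure with distribution function $F$.
  Let $A_m$ be the restriction of $A$ to $X_m$, with Dirichlet or any
  other boundary conditions, and put
  \[
  F_m(\lambda)=\frac{1}{\#\Lambda_m}
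  \#\{\text{eigenvalues of $A_m$ in $(-\infty,\lambda]$, with
  multiplicity}\}.
  \]
  Then $\lim_{m\to\infty}F_m(\lambda)=F(\lambda)$ for every
  $\lambda\in\bbR$. More precisely, for all $m$, $\lambda$ and $\delta>0$,
  \begin{equation}
    \label{e:main}
    \abs{F_m(\lambda)-F(\lambda)}
    \leq \mu\bigl(\{x : 0<\abs{x-\lambda}<\delta\}\bigr)
    +\Bigl(2+\frac{\norm{A}}{\delta}\Bigr)\epsilon_m .
  \end{equation}
\end{theorem}

\section{Operators of bounded propagation and their restrictions}
\label{s:operators}

Write $\one_v\in l^2(X)$ for the indicator function of a vertex $v$, and
regard $l^2(X_m)$ as a subspace of $l^2(X)$. As in \cite{MSY}, operators
are understood to be bounded.

\begin{definition}
  An operator $A$ on $l^2(X)$ has \emph{propagation bounded by $r$} if
  $Af$ always vanishes outside the $r$-neighborhood of the support of $f$.
  It is \emph{weakly $\Gamma$-equivariant} if it commutes with a family of
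  twisted translations $T_\gamma$, $\gamma\in\Gamma$, and their adjoints.
  These are unitary operators of the form
  $T_\gamma\one_v=t_\gamma(v)\one_{\gamma v}$, where $\abs{t_\gamma(v)}=1$.
\end{definition}

The main example, with $r=1$, is the DML
\[
(\Delta_\sigma f)(v)=\sum_{\et(e)=v}\bigl(f(v)-\sigma(e)f(\eo(e))\bigr).
\]
Here $e$ runs over oriented edges, with origin $\eo(e)$ and terminus
$\et(e)$, and the $U(1)$-valued weight $\sigma$ satisfies
$\sigma(\overline e)=\overline{\sigma(e)}$ and
$\sigma(\gamma e)=\sigma(e)t_\gamma(\et(e))\overline{t_\gamma(\eo(e))}$
for suitable functions $t_\gamma$.

Now let $A$ be as in Theorem \ref{t:main}, and let $E(J)$ be its spectral
projection for a Borel set $J\subset\bbR$. By definition,
\[
\mu(J)=\trace_\Gamma E(J)=\sum_{v\in\calF}\norm{E(J)\one_v}^2,
\qquad F(\lambda)=\mu\bigl((-\infty,\lambda]\bigr).
\]
The measure $\mu$ is carried by $[-\norm{A},\norm{A}]$.

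We shall use repeatedly that, for a linear map $L$ from a
finite-dimensional Hilbert space to a Hilbert space, the sum
$\sum_j\norm{Lu_j}^2=\trace L^*L$ is the same for every orthonormal basis
$\{u_j\}$. Since $E(J)$ commutes with $T_\gamma$, we have
$\norm{E(J)\one_{\gamma v}}=\norm{E(J)\one_v}$. Therefore
\begin{equation}
  \label{e:trace}
  \sum_j\norm{E(J)u_j}^2=\#\Lambda_m\cdot\mu(J)
  \quad\text{for every orthonormal basis $\{u_j\}$ of $l^2(X_m)$,}
\end{equation}
because this holds for the basis of indicator functions.

By a \emph{restriction} of $A$ to $X_m$ we mean any self-adjoint operator
$A_m$ on $l^2(X_m)$ such that
\begin{equation}
  \label{e:agree}
  A_mf=Af\quad\text{whenever $f\in l^2(X_m)$ vanishes on $\partial_r X_m$.}
\end{equation}
For such $f$, bounded propagation gives $Af\in l^2(X_m)$. So
\eqref{e:agree} holds for the Dirichlet restriction used in \cite{MSY},
which is $A$ followed by the orthogonal projection onto $l^2(X_m)$. When
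$A=\Delta_\sigma$ it also holds for the Neumann restriction, that is, the
DML of the graph $X_m$ itself.

Let $\mu_m(J)$ be the number of eigenvalues of $A_m$ in $J$, counted with
multiplicity and divided by $\#\Lambda_m$. Then $F_m$ is the distribution
function of $\mu_m$, and $\mu_m(\bbR)=\mu(\bbR)=\#\calF$.

\section{The eigenvalue count and strong approximation}
\label{s:proof}

As $\mu_m$ and $\mu$ have the same total mass, it is enough to bound
$\mu_m$ from below. The bound we need is
\begin{equation}
  \label{e:count}
  \mu_m(J_\delta)\geq\mu(J)-\Bigl(1+\frac{\alpha}{\delta}\Bigr)\epsilon_m,
\end{equation}
where $J$ is a compact interval of length $2\alpha\geq0$ and $J_\delta$ is
its open $\delta$-neighborhood. We first check that it suffices.

\begin{lemma}
  \label{l:reduce}
  If \eqref{e:count} holds for all $J$ and all $\delta>0$, then
  \eqref{e:main} holds.
\end{lemma}

\begin{proof}
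  Apply \eqref{e:count} to the parts of $[-\norm{A},\norm{A}]$ lying in
  $(-\infty,\lambda-\delta]$ and in $[\lambda+\delta,\infty)$, when these
  are nonempty. Apply it also to $J=\{\lambda\}$; there $\alpha=0$, so the
  neighborhood may be shrunk to $\{\lambda\}$ at no cost. With
  $C=1+\norm{A}/\delta$ this gives
  \begin{align*}
    \mu_m\bigl((-\infty,\lambda)\bigr)
      &\geq\mu\bigl((-\infty,\lambda-\delta]\bigr)-C\epsilon_m,\\
    \mu_m\bigl(\{\lambda\}\bigr)
      &\geq\mu\bigl(\{\lambda\}\bigr)-\epsilon_m,\\
    \mu_m\bigl((\lambda,\infty)\bigr)
      &\geq\mu\bigl([\lambda+\delta,\infty)\bigr)-C\epsilon_m.
  \end{align*}
  Add the first two lines, and subtract the third from
  $\mu_m(\bbR)=\mu(\bbR)$. The result is
  \[
  -\mu\bigl((\lambda-\delta,\lambda)\bigr)-(C+1)\epsilon_m
  \leq F_m(\lambda)-F(\lambda)
  \leq\mu\bigl((\lambda,\lambda+\delta)\bigr)+C\epsilon_m. \qedhere
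  \]
\end{proof}

It remains to do the count.

\begin{theorem}
  \label{t:count}
  Inequality \eqref{e:count} holds for every compact interval $J$ and
  every $\delta>0$.
\end{theorem}

\begin{proof}
  Subtracting the same constant from $A$ and $A_m$, we may take
  $J=[-\alpha,\alpha]$. Put $\beta=\alpha+\delta$, $b=\#\partial_r X_m$
  and $E=E(J)$. By the spectral theorem, $\norm{EAf}\leq\alpha\norm{Ef}$
  for all $f\in l^2(X)$.

  Choose an orthonormal basis $\{u_j\}$ of $l^2(X_m)$ with
  $A_mu_j=\lambda_ju_j$. Since $\norm{Eu_j}\leq1$, equation
  \eqref{e:trace} gives
  \begin{equation}
    \label{e:split}
    \#\Lambda_m\cdot\mu(J)\leq\#\Lambda_m\cdot\mu_m(J_\delta)+S,
    \qquad\text{where}\quad
    S=\sum_{\abs{\lambda_j}\geq\beta}\norm{Eu_j}^2 .
  \end{equation}

  Let $U$ be the span of the $u_j$ with $\abs{\lambda_j}\geq\beta$, and let
  $R\colon U\to U$ be the inverse of $A_m$ on $U$. The $w\in U$ for which
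  $Rw$ vanishes on $\partial_r X_m$ form a subspace of codimension at most
  $b$ in $U$. For these $w$, \eqref{e:agree} gives $w=A_mRw=ARw$, and so
  $\norm{Ew}\leq\alpha\norm{ERw}$. Extend an orthonormal basis of this
  subspace to an orthonormal basis $\{w_k\}$ of $U$. Each of the added
  vectors has $\norm{Ew_k}\leq1$. Changing basis twice,
  \[
  S=\sum_k\norm{Ew_k}^2
  \leq b+\alpha^2\sum_k\norm{ERw_k}^2
  =b+\alpha^2\sum_{\abs{\lambda_j}\geq\beta}
     \frac{\norm{Eu_j}^2}{\lambda_j^2}
  \leq b+\frac{\alpha^2}{\beta^2}\,S .
  \]
  As $\alpha^2/\beta^2\leq\alpha/\beta<1$, it follows that
  $S\leq b/(1-\alpha/\beta)=(1+\alpha/\delta)\,b$. Substitute this in
  \eqref{e:split} and divide by $\#\Lambda_m$.
\end{proof}

Lemma \ref{l:reduce} and Theorem \ref{t:count} establish \eqref{e:main}.
Its last term tends to zero as $m\to\infty$, by \eqref{e:folner}. Its
first term tends to zero with $\delta$, because the sets
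$\{x:0<\abs{x-\lambda}<\delta\}$ decrease to the empty set. Thus
$F_m(\lambda)\to F(\lambda)$ for every $\lambda$, and Theorem
\ref{t:main} is proved.

\end{document}
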